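\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheoremstyle{slanted}{}{}{\slshape}{}{\bfseries}{.}{ }{}
\theoremstyle{slanted}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}[1]{\|#1\|_{\mathbb{T}}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\len}{len}

\title{Frequency of patterns in smooth sequences over odd alphabets:\\
optimal error terms and arithmetic subsequences}
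\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Jamet, Marcovici, Poirier and de la Rue proved that the smooth sequences over $\{1,3\}$ split into uniquely ergodic subshifts, so that every pattern has a frequency. We find the exact order of the worst error in this convergence for every alphabet of two odd integers. According to the alphabet, it is $1$, $\log N$, an explicit power of $N$, $N/\log N$ or $N$. Over $\{1,3\}$, a single constant bounds the error for all patterns and all smooth sequences. For odd alphabets that do not contain $1$, we show that frequencies also exist along arithmetic progressions and, with finitely many possible exceptions, along the primes. We also find all eigenvalues in the regime of polynomial error. Finally, we extend unique ergodicity to all cyclically ordered alphabets of $q\ge3$ letters that are congruent modulo $q$.
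\end{abstract}

\section{Introduction}

The \emph{derivative} $\Delta x$ of a sequence $x$ lists the lengths of its runs, that is, of its maximal blocks of equal letters. A sequence over an alphabet $\Sigma$ of positive integers is \emph{smooth} if it can be differentiated indefinitely without leaving $\Sigma$. The best known example is the fixed point of $\Delta$ over $\{1,2\}$ studied by Oldenburger \cite{Old} and Kolakoski \cite{Kol}. Keane \cite{Kea} asked whether its letters have frequency $1/2$, and this is still open.

Let $S$ be the shift and $[w]$ the set of sequences in which the nonempty word $w$ starts at position $0$. We write
\[
\occ_w(x,N):=\#\{0\le i<N \mid S^ix\in[w]\}.
\]
The \emph{frequency} of $w$ in $x$ is the limit of $\occ_w(x,N)/N$, if there is one. What is known about it over $\Sigma=\{a,b\}$, $a<b$, depends on the parities of the letters.

\begin{enumerate}
\item \textbf{Mixed parity.} The existence of frequencies is open in general. Mitchell, Walton and Whittaker \cite{MWW} recently showed that the subshift of smooth sequences over $\{1,8n\}$ is not uniquely ergodic. We do not treat this case.

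\item \textbf{Same parity.} The fixed points of $\Delta$ come from primitive substitutions \cite{Dek,BS,Sing}, and the letter frequencies of some extremal smooth sequences were computed in \cite{BJP}. Jamet, Marcovici, Poirier and de la Rue \cite{JMPR} attached a sequence of types $\tau$ to each bi-infinite smooth sequence over $\{1,3\}$. Their main theorem says that the sequences with a given $\tau$ form a uniquely ergodic subshift $X_\tau$. Cassaigne and Henry \cite{CH} then obtained uniform frequencies, and even linear recurrence, over all alphabets of the same parity with $a>1$, and for a class of sequences with $a=1$.
\end{enumerate}

These results say that a limit exists. Linear recurrence also gives a power saving in the error, with an unspecified exponent \cite{LP}. We determine how fast the limit is reached, and we show that it survives when the positions are restricted to arithmetic sets.

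Let $a<b$ be odd, and put
\[
\lambda:=\frac{a+b}2,\qquad \delta:=\frac{b-a}2 .
\]
The subshift $X$ of bi-infinite smooth sequences is the disjoint union of subshifts $X_\tau$, $\tau\in\{\pm1\}^\NN$ (Section~\ref{sec:recoding}). We measure the error by
\[
\cD_\tau(w,N):=\max_{M\le N}\ \max_{x,x'\in X_\tau}\bigl|\occ_w(x,M)-\occ_w(x',M)\bigr|,
\]
and we set $\cD^*_\tau(N):=\cD_\tau(b,N)+\cD_\tau(ab,N)$. Integrating over $x'$ gives $|\occ_w(x,N)-N\mu([w])|\le\cD_\tau(w,N)$ for every invariant probability measure $\mu$ on $X_\tau$. Thus $X_\tau$ is uniquely ergodic exactly when $\cD_\tau(w,N)=o(N)$ for all $w$, and we then call its measure $\mu_\tau$.

Let $\rho_1\ge\rho_2$ be the positive roots of $z^3-\lambda z^2+\delta^2$, and let $\rho_*$ be the real root of $z^3-\lambda z^2-\delta^2$. Put
\[
\omega_{\max}:=\frac{\log\rho_2}{\log\rho_1},\qquad
\omega_{\min}:=\frac{\log\delta}{\log\rho_*}-\frac12 .
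\]
Since $\lambda-\delta$ is odd, $\delta^2\neq\lambda$. So every odd alphabet belongs to exactly one of the following regimes.
\[
\begin{array}{cll}
\text{regime}&\text{alphabet}&\Theta(N)\\ \hline
(1)&\{1,3\},\text{ or }\delta^2<\lambda-1&1\\
(2)&a\ge3\text{ and }\delta^2=\lambda-1&\log N\\
(3)&a\ge3\text{ and }\delta^2>\lambda&N^{\omega_{\max}}\\
(4)&\{1,5\}&N/\log N\\
(5)&\{1,b\}\text{ with }b\ge7&N
\end{array}
\]

\begin{theorem}\label{thm:rate}
For every odd alphabet there is a constant $C$ such that the following hold for all $N\ge2$.
\begin{enumerate}
\item[(i)] $\cD_\tau(w,N)\le C\,\Theta(N)$ for all $\tau$ and all $w$. In regime (4), the constant in this bound may depend on $w$. In regimes (1)--(3), one can replace $\Theta(N)$ by $\Theta(2+N/|w|)$.
\item[(ii)] For $\tau=(-1,-1,\dots)$, we have $\cD^*_\tau(N)\ge\Theta(N)/C$.
\item[(iii)] In regime (3), $0<\omega_{\min}\le\omega_{\max}<1$, and $\cD^*_\tau(N)\ge N^{\omega_{\min}}/C$ for every $\tau$. For $\tau=(+1,+1,\dots)$, we have $\cD_\tau(w,N)\le CN^{\omega_{\min}}$ for all $w$.
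\end{enumerate}
\end{theorem}

Over $\{1,3\}$, the error $o(N)$ of \cite{JMPR} thus becomes
\[
\bigl|\occ_w(x,N)-N\mu_\tau([w])\bigr|\le C
\]
with one absolute constant for all $\tau$, $x\in X_\tau$, $w$ and $N$. The error is also bounded over $\{3,5\}$. It is logarithmic at worst over $\{3,7\}$. Over $\{3,9\}$ it is polynomial for every $\tau$, with $\omega_{\min}\approx0.10$ and $\omega_{\max}\approx0.19$. In regime (5), part (ii) says that unique ergodicity can fail.

Next we restrict the positions. We write $\ee(y):=e^{2\pi \mathrm{i}y}$, $d:=\gcd(a,b)$ and $E:=\{j/(2d^n)\mid j\in\ZZ,\ n\ge0\}$.

\begin{theorem}\label{thm:eigen}
Let $a\ge3$, $x\in X_\tau$, and let $w$ be a word. Suppose that $\theta$ is rational, or that the alphabet is in regime (3) and $\theta$ is any real number. Then
\[
A(\theta):=\lim_{N\to\infty}\frac1N\sum_{0\le i<N}\ind{[w]}(S^ix)\,\ee(i\theta)
\]
exists, and it is zero if $\theta\notin E$. In regime (3), the group of measurable eigenvalues of $(X_\tau,\mu_\tau,S)$ is $\ee(E)$ for every $\tau$, and all of them have continuous eigenfunctions.
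\end{theorem}

Hence every pattern has a frequency along every arithmetic progression, equal to $\mu_\tau([w])$ if the modulus is coprime to $2d$. In regime (3) with $d=1$, the only eigenvalues are $\pm1$, so $S^2$ is weakly mixing on each of its two ergodic components.

\begin{theorem}\label{thm:primes}
For every $k\ge1$ there is $b_0(k)$ with the following property. Let $a,b$ be odd, with $3\le a<b$ and $b\ge b_0(k)$. Let $x$ be smooth over $\{a,b\}$, let $w$ be a word, and let $P\in\ZZ[t]$ have degree between $1$ and $k$ and positive leading coefficient. Then both limits
\[
\lim_{N\to\infty}\frac{\#\{p\le N\text{ prime}\mid S^px\in[w]\}}{\pi(N)},\qquad
\lim_{M\to\infty}\frac{\#\{1\le j\le M\mid S^{P(j)}x\in[w]\}}{M}
\]
exist. If $d=1$, the first is the frequency of $w$ along the odd positions.
\end{theorem}

Last, we allow more letters. Let $c_j$, $j\in\ZZ/q\ZZ$, be distinct positive integers that are congruent modulo $q$. Here a smooth sequence is also required to respect the cyclic order: in the sequence and in all its derivatives, a run of $c_j$ is followed by a run of $c_{j+1}$. Types now lie in $\ZZ/q\ZZ$.

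\begin{theorem}\label{thm:q}
For every such alphabet with $q\ge3$, the subshift of smooth sequences is a disjoint union of subshifts $X_\tau$, $\tau\in(\ZZ/q\ZZ)^\NN$, each of which is minimal and uniquely ergodic.
\end{theorem}

Huang \cite{Hua} proved recurrence in this setting, as well as uniform recurrence of the fixed points in some cases, and he asked about the other cases. Theorem~\ref{thm:q} gives uniform recurrence in all of them.

Several ingredients come from earlier work. Marking letters by the parity of their position is due to Dekking \cite{Dek}, and our substitutions are those of \cite{JMPR} up to relabelling. The threshold $\delta^2=\lambda$ appears in \cite{BS,Sing} as the Pisot condition for the fixed points. For a single primitive substitution, the order of the error is described by Adamczewski \cite{Ada}. Theorem~\ref{thm:rate} needs sharp bounds for all infinite products of two substitutions, including non-primitive ones, and we get them from a scalar recurrence of order three. Testing eigenvalues on the lengths of return words goes back to Host \cite{Host}. Theorem~\ref{thm:primes} follows the circle method strategy of Bourgain \cite{Bou}, which Ferenczi and Mauduit \cite{FM} applied to certain substitutions and interval exchanges.

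Section~\ref{sec:tools} sets up the recurrence. The four theorems are proved in Sections~\ref{sec:rate} to~\ref{sec:q}.

\section{Objects and tools}\label{sec:tools}

The constants implied by $O$, $\ll$ and $\asymp$ depend only on the alphabet, unless a subscript indicates otherwise. We write $\dist{y}$ for the distance from $y$ to $\ZZ$.

\subsection{Recoding and types}\label{sec:recoding}

For $\eta=\pm1$ put $s_\eta:=\lambda+\eta\delta$, so that $s_{+1}=b$ and $s_{-1}=a$. Let $x\in X$. All its runs have odd length. So the runs of $b$ begin at positions of one parity, and the runs of $a$ at positions of the other. We give \emph{phase} $+1$ to all positions of the first parity and phase $-1$ to the others. The \emph{label} of a position is the pair (letter, phase), an element of $\cA:=\Sigma\times\{\pm1\}$. Let $\hat x$ be the sequence of labels.

Consecutive letters of $\Delta x$ have opposite phases and describe runs of different letters. Hence there is a sign $t$, the \emph{type} of $x$, such that every letter of phase $\eps$ in $\Delta x$ describes a run of $s_{t\eps}$. In other words, $\hat x$ is a shift of $\varphi_t(\widehat{\Delta x})$, where
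\begin{equation}\label{eq:phi}
\varphi_t(c,\eps):=\underbrace{(s_\eta,\eta)(s_\eta,-\eta)\cdots(s_\eta,\eta)}_{c\text{ letters}},\qquad \eta=t\eps .
\end{equation}
The types $+1$ and $-1$ are called $0$ and $1$ in \cite{JMPR}.

Let $X_\tau$ be the set of $x\in X$ such that $\Delta^nx$ has type $\tau_n$ for all $n\ge0$. It is closed and shift-invariant, because phases and types are determined locally. It is nonempty: apply $\varphi_{\tau_0}\circ\dots\circ\varphi_{\tau_{n-1}}$ to any sequence with alternating phases, and take a limit point. Our results also apply to a one-sided smooth sequence $x$, since it is the right half of an element of $X$. Indeed, one can extend $\Delta^nx$ arbitrarily to the left, integrate $n$ times, and again take a limit point.

Each letter of $\Delta^nx$ accounts for an interval of positions of $x$. We call this interval an \emph{$n$-block}, and we give it the label of that letter. In $\hat x$, an $n$-block with label $\ell$ reads $\varphi_{\tau_0}\circ\dots\circ\varphi_{\tau_{n-1}}(\ell)$. We denote its length by $\len_n(\ell)$.

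\subsection{Weights}

A \emph{weight} is a function $f:\cA\to\RR$, extended additively to words. We put $\|f\|:=\max_{\cA}|f|$. Every weight can be written in a unique way as
\[
f(c,\eps)=\alpha+\beta c+\gamma\,\eps c+\kappa\,\eps .
\]
By \eqref{eq:phi}, $f(\varphi_t(c,\eps))=c(\alpha+\beta s_\eta)+\eta(\gamma s_\eta+\kappa)$. Expanding $s_\eta$, we find that $f\circ\varphi_t$ has coordinates
\begin{equation}\label{eq:coord}
(\alpha',\beta',\gamma',\kappa')=\bigl(\delta\gamma,\ \alpha+\lambda\beta,\ t\delta\beta,\ t(\lambda\gamma+\kappa)\bigr).
\end{equation}
Phases alternate, so the term $\kappa\eps$ contributes at most $|\kappa|$ to the weight of any factor. Let $V$ be the space of weights with $\kappa=0$, and let $M_t:V\to V$ be given by the first three coordinates in \eqref{eq:coord}. The characteristic polynomial of $M_t$ is $z^3-\lambda z^2-t\delta^2$.

Given $x\in X_\tau$ and $N$, let $u_n$ be the word formed by the labels of the $n$-blocks contained in $[0,N)$. Then $u_n=v'\varphi_{\tau_n}(u_{n+1})v''$ with $|v'|,|v''|<b$. Therefore $[0,N)$ is a disjoint union of blocks with fewer than $2b$ of each level, and
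\begin{equation}\label{eq:descent}
f(u_n)=(M_{\tau_n}f)(u_{n+1})+O(\|f\|)\qquad(f\in V).
\end{equation}

\subsection{Lengths of blocks}

Let $L_n$ be the mean of the four numbers $\len_n(\ell)$, and put $L_{-1}=L_{-2}=0$. Every $n$-block has length at most $4L_n$. We have $\len_0=1$, and the mean of a weight is $\alpha+\lambda\beta$. So \eqref{eq:coord} shows by induction that the first three coordinates of $\len_n$ are
\begin{equation}\label{eq:len}
\bigl(L_n-\lambda L_{n-1},\ L_{n-1},\ \tau_{n-1}\delta L_{n-2}\bigr),
\end{equation}
and that
\begin{equation}\label{eq:L}
L_0=1,\qquad L_{n+1}=\lambda L_n+\tau_{n-1}\delta^2L_{n-2}\quad(n\ge0).
\end{equation}
(The value of $\tau_{-1}$ is irrelevant.) By \eqref{eq:len}, two consecutive $n$-blocks have total length
\begin{equation}\label{eq:pairs}
h_n(\eta):=2(L_n+\eta\delta L_{n-1})\qquad\text{or}\qquad 2(L_n\pm\delta^2L_{n-2}).
\end{equation}
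The first value occurs when both labels have the letter $s_\eta$, and the second when their letters differ.

The polynomial $z^3-\lambda z^2+\delta^2$ is positive at $0$ and at $\lambda$, and it equals $\delta^2(1-a)$ at $\delta$. For $a=1$ it factors as $(z-\delta)(z^2-z-\delta)$. So $0<\rho_2\le\delta\le\rho_1<\lambda$, and $\rho_1>\delta$ holds exactly in regimes (1)--(3). We call these alphabets \emph{regular}. For them $\rho_2<\rho_1$, and $\rho_2-1$ has the sign of $\delta^2-\lambda+1$. Moreover
\begin{equation}\label{eq:small}
\lambda-\rho_1=\delta^2/\rho_1^2<1\qquad\text{and}\qquad 2\delta^2/\rho_1^3<1 .
\end{equation}
The second inequality holds because $\rho_1>\lambda-1\ge3$ if $a\ge3$, while $\rho_1$ is the golden ratio for $\{1,3\}$.

\begin{lemma}\label{lem:regular}
Let the alphabet be regular.
\begin{enumerate}
\item[(a)] We have $\rho_1\le L_{n+1}/L_n\le\lambda+1$. Two consecutive $n$-blocks have total length $\asymp L_n$. If $a\ge3$, each $n$-block has length $\asymp L_n$.
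\item[(b)] There is a unique sequence $(r_n)_{n\ge0}$ in $[\rho_1,\lambda+1]$ such that
\begin{equation}\label{eq:r}
r_n=\lambda+\frac{\tau_n\delta^2}{r_{n+1}r_{n+2}} .
\end{equation}
The linear forms $m_n(f):=\alpha+\beta r_n+\gamma\delta/r_{n+1}$ satisfy
\[
m_{n+1}(f\circ\varphi_{\tau_n})=r_{n+1}\,m_n(f),\qquad m_n(\len_n)=r_1\cdots r_n\asymp L_n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $L_{n+1}/L_n$ follow by induction from \eqref{eq:L} and \eqref{eq:small}. The lengths in \eqref{eq:pairs} are then at least $2(1-\delta/\rho_1)L_n$. If $a\ge3$ and $n\ge1$, an $n$-block contains two consecutive $(n-1)$-blocks. This proves (a).

By \eqref{eq:small}, the right-hand side of \eqref{eq:r} defines a contraction of $[\rho_1,\lambda+1]^\NN$ for the supremum norm, and $(r_n)$ is its fixed point. By \eqref{eq:coord} and \eqref{eq:r},
\[
m_{n+1}(f\circ\varphi_{\tau_n})=\delta\gamma+(\alpha+\lambda\beta)r_{n+1}+\frac{\tau_n\delta^2\beta}{r_{n+2}}=r_{n+1}m_n(f).
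\]
Thus $m_n(\len_n)=r_1\cdots r_n$. On the other hand, \eqref{eq:len} gives
\[
|m_n(\len_n)-L_n|\le|r_n-\lambda|L_{n-1}+\frac{\delta^2L_{n-2}}{r_{n+1}}\le\frac{2\delta^2}{\rho_1^3}L_n,
\]
and we conclude with \eqref{eq:small}.
\end{proof}

\subsection{From patterns to weights}

\begin{lemma}\label{lem:pattern}
Fix $\tau$ and $w$.
\begin{enumerate}
\item[(a)] For $k\ge|w|$, the positions inside a $k$-block at which $w$ starts depend only on the label of the block.
\item[(b)] If the alphabet is regular, the same is true for some $k$ with $L_k\asymp|w|$, and the number of these positions is then $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A run that ends with the label $(s_\eta,\eta)$ is followed by the label $(s_{-\eta},-\eta)$. So the label of a $k$-block determines that of the next $(k-1)$-block. This in turn determines the label of the $(k-2)$-block after it, and so on. At least $k$ letters to the right of the block are determined, which proves (a).

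The same argument determines at least two $(k-2)$-blocks to the right. In the regular case their total length is $\gg L_{k-2}$, so we can take $k$ with $L_k\asymp|w|$.

It remains to bound the number of occurrences. Delete the first and last runs of $w$, differentiate what is left, and repeat this $j$ times. At step $i$ we discard parts of at most two $i$-blocks. So at most $8(L_1+\dots+L_j)\ll L_j$ positions are lost in total. We can therefore choose $j\ge0$ with $L_j\asymp|w|$ such that something remains. The procedure depends only on $w$. Hence there is an offset $0\le o<|w|$ such that, whenever $w$ starts at $p$, a $j$-block starts at $p+o$. By Lemma~\ref{lem:regular}(a), only $O(1)$ $j$-blocks start in an interval of length $4L_k+|w|$.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

\subsection{Upper bound for regular alphabets}

We say that a weight $f$ is \emph{centred at level $k$} if $m_k(f)=0$.

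\begin{proposition}\label{prop:upper}
Let the alphabet be regular, and let $f\in V$ be centred at level $k$. Then $|f(u_k)|\ll\|f\|\,\Theta(2+N/L_k)$.
\end{proposition}

\begin{proof}[Proof for $a\ge3$]
For $n\ge k$, let $f_n:=M_{\tau_{n-1}}\cdots M_{\tau_k}f$, with coordinates $(\alpha_n,\beta_n,\gamma_n)$. This weight is centred at level $n$. For $n\ge k+2$ we have $\alpha_n=\tau_{n-2}\delta^2\beta_{n-2}$ and $\gamma_n=\tau_{n-1}\delta\beta_{n-1}$. So $m_n(f_n)=0$ gives
\begin{equation}\label{eq:beta}
|\beta_n|\le\frac{\delta^2}{r_n}\Bigl(|\beta_{n-2}|+\frac{|\beta_{n-1}|}{r_{n+1}}\Bigr).
\end{equation}
Dividing $z^3-\lambda z^2+\delta^2$ by $z-\rho_1$, we see that
\[
\rho_2^2=\frac{\delta^2}{\rho_1}\Bigl(1+\frac{\rho_2}{\rho_1}\Bigr).
\]
Since all the $r_n$ are at least $\rho_1$, an induction gives $\|f_n\|\ll\rho_2^{\,n-k}\|f\|$.

Let $H\ge k$ be the first level with $|u_H|\le1$. By \eqref{eq:descent},
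\begin{equation}\label{eq:sum}
|f(u_k)|\ll\sum_{n=k}^H\|f_n\| .
\end{equation}
If $H>k$, the interval $[0,N)$ contains two consecutive $(H-1)$-blocks, so $\rho_1^{H-k}\le L_H/L_k\ll N/L_k$. The sum $\sum_{j\le H-k}\rho_2^{\,j}$ is therefore $O(\Theta(2+N/L_k))$ in each of the cases $\rho_2<1$, $\rho_2=1$ and $\rho_2>1$.
\end{proof}

Over $\{1,3\}$ we have $\rho_2=1$, and this argument only gives a logarithm. To remove it, we show that a whole stretch of types $-1$ costs no more than a single step. Write $\rho:=\rho_1=(1+\sqrt5)/2$ and $\varphi:=\varphi_{-1}$.

\begin{lemma}\label{lem:stretch}
Let $\Sigma=\{1,3\}$ and $\tau_n=\dots=\tau_{n+j-1}=-1$. If $f$ is centred at level $n$, then $|f(v)|\ll\|f\|$ for every factor $v$ of a word $\varphi^j(\ell)$, $\ell\in\cA$.
\end{lemma}

\begin{proof}
The map $g\mapsto g\circ\varphi$ on weights has the simple eigenvalues $\rho$, $1$, $-1$ and $-1/\rho$. In particular $|v|\ll\rho^j$. Eigenvectors for the last three eigenvalues have bounded sums on the factors $v$:
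\begin{itemize}
\item For $1$, take the indicator of $(3,-1)$. This label occurs at most once in $\varphi^j(\ell)$.
\item For $-1$, take the phase, which alternates.
\item For $-1/\rho$, cut $v$ into words $\varphi^i(\ell')$, with $O(1)$ of them for each $i$, and sum a geometric series.
\end{itemize}
The span $W$ of these eigenvectors does not contain the constant weight $1$, whose iterates are unbounded. So $f=\zeta+f'$, with $\zeta$ constant, $f'\in W$ and $\|f'\|\ll\|f\|$. Then $f(v)=\zeta|v|+O(\|f\|)$. Applying $m_{n+j}$ to $f\circ\varphi^j$ gives
\[
0=\zeta\,r_{n+1}\cdots r_{n+j}+O(\|f\|).
\]
Hence $|\zeta|\ll\rho^{-j}\|f\|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper} for $\{1,3\}$]
Keep the notation above, and put $y_n:=\max(|\beta_n|,|\beta_{n-1}|)$. Let $n\ge k+2$. Then $\|f_n\|\ll y_{n-1}$. Since $1+1/\rho=\rho$, inequality \eqref{eq:beta} gives $y_n\le y_{n-1}$. If $\tau_n=+1$, then $r_n>2$, and \eqref{eq:beta} gives
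\[
|\beta_n|\le\frac\rho2\,y_{n-1},\qquad|\beta_{n+1}|\le\frac{3}{2\rho}\,y_{n-1}.
\]
Both factors are less than $0.93$. So $\|f_n\|$ decays geometrically in the number of types $+1$ between the levels $k$ and $n$.

Now let $\tau_n=\dots=\tau_{n+j-1}=-1$. We can write $u_n=v'\varphi^j(u_{n+j})v''$, where $v'$ and $v''$ are factors of words $\varphi^j(\ell)$. Lemma~\ref{lem:stretch} bounds $f_n(v')$, $f_n(v'')$ and $\|f_n\circ\varphi^j\|$ by $O(\|f_n\|)$. The last bound also controls the coordinate $\kappa$ of $f_n\circ\varphi^j$. Thus
\[
f_n(u_n)=f_{n+j}(u_{n+j})+O(\|f_n\|),
\]
uniformly in $j$. Cut the levels from $k$ to $H$ into single steps of type $+1$ and maximal stretches of type $-1$. The errors of these pieces are dominated by a geometric series, so $|f(u_k)|\ll\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(i) in regimes (1)--(3)]
Take $k$ from Lemma~\ref{lem:pattern}(b). Let $g(\ell)$ be the number of occurrences of $w$ that start in a $k$-block with label $\ell$, and put $g(\ell)=0$ if there is no such block. Then $\|g\|\ll1$. The number $\mu:=m_k(g)/m_k(\len_k)$ depends only on $\tau$ and $w$, and it is $O(1/L_k)$. So $f:=g-\mu\len_k$ is centred at level $k$, and $\|f\|\ll1$. At most two $k$-blocks meet $[0,N)$ without being contained in it. Therefore
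\[
\occ_w(x,N)-\mu N=f(u_k)+O(1).
\]
We drop the coordinate $\kappa$ of $f$, at a cost $O(1)$, and apply Proposition~\ref{prop:upper} with $L_k\asymp|w|$.
\end{proof}

The same estimate identifies the letter frequencies.

\begin{corollary}\label{cor:letters}
Over a regular alphabet,
\[
\mu_\tau([b])=\frac12+\frac{\tau_0\,\delta}{2r_1r_2}.
\]
Over $\{1,3\}$, the largest possible frequency of the letter $1$ is $\frac12+\frac1{3+\sqrt5}$, and the largest one not exceeding $\frac12$ is $\frac12-\frac1{13-\sqrt5}$.
\end{corollary}

\begin{proof}
The weight $c-r_0$ is centred at level $0$, so the mean value of a letter is $r_0$. This gives the formula. Over $\{1,3\}$ we have $r_1r_2\ge\rho^2$, with equality for $\tau=(-1,-1,\dots)$. We also have
\[
r_1r_2=2r_2+\tau_1/r_3\le4+2\rho^{-2}+\rho^{-1}=(13-\sqrt5)/2,
\]
with equality for $\tau=(+1,+1,+1,-1,-1,\dots)$.
\end{proof}

This answers the explicit question in \cite[Problem~1]{JMPR}. The extremal types are those conjectured there, but the first value is printed there with numerator $2$ instead of $1$.

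\subsection{Lower bounds for regular alphabets}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(ii) in regimes (1)--(3), and of (iii)]
Since $\cD^*_\tau(N)\ge1$, there is nothing to prove in regime (1). So let $a\ge3$. Then all four labels occur at every level.

Let $f\in V$ be centred at level $0$. Two consecutive runs contribute $b-a$ to the sum of $\eps c$. Hence, for $x\in X_\tau$,
\[
f(\hat x_0\cdots\hat x_{M-1})=(\alpha+a\beta)M+2\delta\beta\occ_b(x,M)+2\delta\gamma\occ_{ab}(x,M)+O(\|f\|).
\]
Replace the two counts by their means. The terms linear in $M$ cancel, because the left-hand side is $o(M)$. Thus
\begin{equation}\label{eq:lower}
|f(v)|\ll\|f\|\,\cD^*_\tau(N)\quad\text{for every factor $v$ of $\hat x$ with $|v|\le N$.}
\end{equation}
Put $f_n:=M_{\tau_{n-1}}\cdots M_{\tau_0}f$. Taking for $v$ the four $n$-blocks, we get
\begin{equation}\label{eq:lower2}
\cD^*_\tau(4L_n)\gg\|f_n\|/\|f\| .
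\end{equation}
Since $\cD^*_\tau$ is nondecreasing and $L_{n+1}\asymp L_n$, it is enough to consider $N=4L_n$.

\emph{Regime (3), all types $-1$.} Here $r_n=\rho_1$ and $L_n\asymp\rho_1^n$. An eigenvector of $M_{-1}$ for $\rho_2$ is centred, since $m_0\circ M_{-1}=\rho_1m_0$. So \eqref{eq:lower2} gives $\cD^*_\tau(4L_n)\gg\rho_2^n\asymp L_n^{\omega_{\max}}$.

\emph{Regime (2), all types $-1$.} Let $\varphi=\varphi_{-1}$. By \eqref{eq:coord} and $\lambda=\delta^2+1$, the weight
\[
f:=-\delta^2+c-\delta\,\eps c+\tfrac12\lambda\delta\,\eps
\]
satisfies $f\circ\varphi=f$, so it is centred. Also $f(b,+1)=(1-\delta^2)(1+\delta/2)$, which is nonzero because $\delta\ge2$. The word $\varphi^n(b,-1)$ begins with
\[
\varphi^{n-1}(b,+1)\,\varphi^{n-2}(b,+1)\cdots(b,+1),
\]
whose weight is $nf(b,+1)$. By \eqref{eq:lower}, $\cD^*_\tau(4L_n)\gg n\asymp\log L_n$.

\emph{Regime (3), arbitrary types.} In the coordinates $(\alpha,\gamma)$, the map $M_{\tau_n}$ from $V\cap\ker m_n$ to $V\cap\ker m_{n+1}$ is
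\[
(\alpha,\gamma)\longmapsto\Bigl(\delta\gamma,\ -\frac{\tau_n\delta}{r_n}\Bigl(\alpha+\frac{\delta\gamma}{r_{n+1}}\Bigr)\Bigr).
\]
Its determinant is $\tau_n\delta^2/r_n$. The norm of a $2\times2$ matrix is at least the square root of the modulus of its determinant. So for each $n$ there is a centred $f\ne0$ with
\[
\|f_n\|/\|f\|\gg\delta^n(r_0\cdots r_{n-1})^{-1/2}\asymp\delta^nL_n^{-1/2}.
\]
By \eqref{eq:L}, $L_n\le\rho_*^n$, so this is at least $L_n^{\omega_{\min}}$. The polynomial $z^3-\lambda z^2-\delta^2$ is positive at $z=\delta^2$. Hence $\rho_*<\delta^2$, that is, $\omega_{\min}>0$. Comparison with (i) gives $\omega_{\min}\le\omega_{\max}$.

\emph{Regime (3), all types $+1$.} Here $r_n=\rho_*$ and $L_n\asymp\rho_*^n$. On centred weights, $M_{+1}$ has two non-real eigenvalues, of modulus $\delta/\sqrt{\rho_*}>1$. So the sum in \eqref{eq:sum} is $O\bigl(\|f\|(2+N/L_k)^{\omega_{\min}}\bigr)$. The proof of (i) then gives $\cD_\tau(w,N)\ll N^{\omega_{\min}}$.
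\end{proof}

\subsection{The alphabets $\{1,b\}$ with $b\ge5$}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(ii) in regimes (4) and (5)]
Let all types be $-1$, and let $\varphi=\varphi_{-1}$. The label $(b,-1)$ occurs $\delta$ times in the interior of $\varphi(b,-1)$, and in the image of no other label. Nesting the words $\varphi^n(b,-1)$ therefore produces a point of $X_\tau$. This point also contains all the words $\varphi^n(b,+1)$.

The words $\varphi^n(b,+1)$, $n\ge1$, are arbitrarily long and do not contain $(b,-1)$, so no occurrence of $bb$ starts in them. In contrast, at least $\delta^n$ occurrences of $bb$ start in $\varphi^n(b,-1)$. Hence $\cD_\tau(bb,4L_n)\ge\delta^n$.

The characteristic roots of \eqref{eq:L} are $\delta$ and $(1\pm\sqrt{1+4\delta})/2$. So $L_n\ll(n+1)2^n$ if $\delta=2$, and $L_n\ll\delta^n$ if $\delta\ge3$. This gives $\cD_\tau(bb,N)\gg\Theta(N)$. We conclude with $\occ_{bb}=\occ_b-\occ_{ab}+O(1)$.
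\end{proof}

The upper bound is trivial in regime (5). In regime (4) the recurrence \eqref{eq:r} is no longer a strict contraction, but it still contracts at a parabolic rate.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(i) in regime (4)]
Here $\lambda=3$ and $\delta=2$. Let $N$ be large and put $N_n:=|u_n|$. We have $M_t1=c$, $M_t(\eps c)=2$ and $M_tc=3c+2t\,\eps c$. So \eqref{eq:descent} gives, for $n\ge1$ and every weight $f$,
\begin{align}
f(u_n)&=\alpha N_n+\beta N_{n-1}+2\gamma N_{n+1}+O(\|f\|),\label{eq:counts}\\
N_{n-1}&=3N_n+4\tau_nN_{n+2}+O(1).\label{eq:N}
\end{align}

We first show that $N_{n-1}/N_n$ is almost at least $2$. Put $U_n:=N_{n-1}-2N_n$. Applying \eqref{eq:counts} to the nonnegative weight $(c-1)(1-\eps)$, we get
\[
U_n+U_{n+1}=(N_{n-1}+N_n)-2(N_n+N_{n+1})\ge-O(1).
\]
In particular $N_n\le2^{1-n}N+O(1)$, so $U_n=O(1)$ for $n>\log_2N$. By \eqref{eq:N},
\[
U_n\ge N_n-4N_{n+2}-O(1)=U_{n+1}+2U_{n+2}-O(1)\ge U_{n+2}-O(1).
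\]
Hence $U_n\ge-O(\log N)$ for all $n\ge1$.

Let $H:=\lfloor\frac12\log_5N\rfloor$. For $n\le H$ we have $N_n\ge\sqrt N-2$. So $y_n:=\max(2,N_{n-1}/N_n)$ differs from $N_{n-1}/N_n$ by $O(N^{-1/3})$, and
\[
y_n=3+\frac{4\tau_n}{y_{n+1}y_{n+2}}+O(N^{-1/3})\qquad(1\le n\le H-2).
\]
Define $y'_n$ in the same way from another $x'\in X_\tau$, and let $d_n:=|y_n-y'_n|$. Since $y_n,y_n'\ge2$, we have $y_ny'_n\ge2(2+d_n)$, and therefore
\[
d_n\le\frac{d_{n+1}}{2+d_{n+1}}+\frac{d_{n+2}}{2+d_{n+2}}+O(N^{-1/3}).
\]
Put $D_n:=\max(d_n,d_{n+1})$ and $\Psi(z):=2z/(2+z)$. Then $D_n\le\Psi(D_{n+2})+O(N^{-1/3})$ for $n\le H-3$. The map $\Psi$ is increasing and $1$-Lipschitz, and its $j$-th iterate is bounded by $2/j$. Hence $d_n\ll1/\log N$ for $n\le H/2$.

Finally let $k=|w|$. By Lemma~\ref{lem:pattern}(a) and \eqref{eq:counts}, $\occ_w(x,N)$ is, up to $O_w(1)$, a linear combination of $N_{k-1}$, $N_k$ and $N_{k+1}$. Its coefficients are $O_w(1)$ and are the same for $x$ and $x'$. For $j\le k+1$ we have $N_j/N=(y_1\cdots y_j)^{-1}+O_w(N^{-1/3})$. So the counts for $x$ and $x'$ differ by $O_w(N/\log N)$.
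\end{proof}

\section{Eigenvalues and arithmetic progressions}\label{sec:eigen}

In this section and the next one, $a\ge3$. We fix $x\in X_\tau$ and $w$, and we put
\[
F_N(\theta):=\sum_{0\le i<N}\ind{[w]}(S^ix)\,\ee(i\theta).
\]
For $n\ge|w|$, let $B_n^\ell(\theta)$ be the analogous sum over an $n$-block with label $\ell$, positions being counted from the start of the block. It is well defined by Lemma~\ref{lem:pattern}(a).

\begin{lemma}\label{lem:twist}
Unless $\dist{\theta h_n(\eta)}\to0$ for both $\eta=\pm1$, we have $F_N(\theta)/N\to0$, uniformly in $x\in X_\tau$.
\end{lemma}

\begin{proof}
The numbers $\Gamma_n:=\max_\ell|B_n^\ell(\theta)|/\len_n(\ell)$ are nonincreasing, and $|F_N(\theta)|\le\Gamma_nN+O(L_n)$. Fix $\eta$. An $(n+2)$-block contains $(n+1)$-blocks of both phases, so it contains a run of $s_\eta$ in $\Delta^nx$. This run has at least three letters. Its first and third letters give two $n$-blocks with the same label, at distance $h_n(\eta)$. By Lemma~\ref{lem:regular}(a), they fill a proportion $\gg1$ of the $(n+2)$-block. Since $2-|1+\ee(y)|\gg\dist{y}^2$, we get
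\[
\Gamma_n-\Gamma_{n+2}\gg\dist{\theta h_n(\eta)}^2\,\Gamma_n .
\]
So $\Gamma_n\to0$ if $\dist{\theta h_n(\eta)}$ does not tend to $0$.
\end{proof}

\begin{lemma}\label{lem:arith}
Suppose that $\dist{\theta h_n(\eta)}\to0$ for both $\eta=\pm1$. If $\theta$ is rational, or if $\delta^2>\lambda$, then $\theta\in E$.
\end{lemma}

\begin{proof}
Since $h_n(+1)+h_n(-1)=4L_n$, the number $4\theta L_n$ is an integer plus a term $\zeta_n\to0$. By \eqref{eq:L}, $\zeta_{n+1}-\lambda\zeta_n-\tau_{n-1}\delta^2\zeta_{n-2}$ is an integer, so it vanishes for large $n$. If $\delta^2\ge\lambda+1$, this gives $|\zeta_{n-2}|\le\max(|\zeta_n|,|\zeta_{n+1}|)$. Iterating this inequality and using $\zeta_n\to0$, we get $\zeta_n=0$ for large $n$. So $\theta$ is rational in both cases.

Its denominator $q$ divides $h_n(\pm1)$ for all large $n$. An odd prime factor $p$ of $q$ then divides $L_n$ for all large $n$. If $p\nmid\delta$, running \eqref{eq:L} backwards gives $p\mid L_0=1$, which is absurd. So $p\mid\delta$. Then $L_n\equiv\lambda^n\pmod p$, so $p\mid\lambda$, and hence $p\mid d$.

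It remains to see that $4\nmid q$. If $\delta$ is even, then $\lambda$ and all the $L_n$ are odd. If $\delta$ is odd, then $\lambda$ is even, and $L_n$ is odd exactly when $3\mid n$. In both cases $h_n(+1)/2=L_n+\delta L_{n-1}$ is odd infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
If $\theta\notin E$, the two lemmas give $A(\theta)=0$, with uniform convergence on $X_\tau$. Suppose moreover that $\psi\in L^2(\mu_\tau)$ satisfies $\psi\circ S=\ee(\theta)\psi$. Then
\[
\int_{[w]}\psi\,d\mu_\tau=\int\psi\,\frac{F_N(\theta)}N\,d\mu_\tau\longrightarrow0 .
\]
So $\psi$ is orthogonal to all cylinders and their shifts, and $\psi=0$.

Now let $\theta=j/(2d^m)$. Since $d$ divides $\lambda$ and $\delta$, \eqref{eq:L} shows that $d^m\mid L_n$ for large $n$. Fix $n$ so large that all the lengths in \eqref{eq:pairs} are multiples of $2d^m$. The $n$-blocks of phase $+1$ in $x$ then all start in one class $p(x)$ modulo $2d^m$. The function $\psi(x):=\ee(-\theta p(x))$ is continuous, and $\psi\circ S=\ee(\theta)\psi$. Finally, $\psi(x)F_N(\theta)/N$ is a Birkhoff average of the continuous function $\ind{[w]}\psi$, so it converges by unique ergodicity.
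\end{proof}

\section{Primes and polynomial values}\label{sec:primes}

Blocks are built from long periodic words, which makes $F_N$ small in $L^1$. Put
\[
K:=32(1+\log b),\qquad \xi:=\frac{\log K}{\log\rho_1}.
\]
Then $K^{n-k}\le(L_n/L_k)^\xi$ for $k\le n$. Since $\rho_1>\lambda-1>b/2$, the exponent $\xi$ tends to $0$ as $b\to\infty$, uniformly in $a$.

\subsection{Two $L^1$ estimates}

\begin{lemma}\label{lem:L1}
Let $k\le n$. Let $Z(\theta)$ be the sum of $\ee(i\theta)$ over the starting points $i$ of the $k$-blocks with a given label inside a given $n$-block. Then $\int_J|Z|\ll K^{n-k}/L_k$ for every interval $J$ of length $1/L_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi}, the $j$-blocks inside a $(j+1)$-block carry two labels, and those with a given label start along an arithmetic progression. So $Z$ is a sum of at most $2^{n-k}$ products of geometric sums, one for each chain of nested labels $(c_j,\eps_j)_{k\le j\le n}$. Fix a chain, and let $h_j:=\len_j(c_j,+1)+\len_j(c_j,-1)$. The modulus of the corresponding product is at most
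\[
\prod_{j=k}^{n-1}\Phi_j(\theta),\qquad\Phi_j(\theta):=\min\bigl(c_{j+1},\,1/\dist{\theta h_j}\bigr).
\]
The $(j+1)$-block of the chain has length at least $\frac12(c_{j+1}-1)h_j$ and at most $h_{j+1}$. Since $c_{j+1}\ge3$, we get $h_j/h_{j+1}\le3/c_{j+1}\le1$.

We claim that
\[
\int_J\prod_{i=j}^{n-1}\Phi_i\le\frac{(K/2)^{n-j}}{h_j}\qquad\text{whenever }|J|=1/h_j .
\]
This is clear for $j=n$. Assume it for $j+1$, and cover $J$ by consecutive intervals $J'$ of length $1/h_{j+1}$, with total length at most $2/h_j$. On each $J'$, the quantity $\theta h_j$ varies by at most $3/c_{j+1}$, so $\sup_{J'}\Phi_j\le4\inf_{J'}\Phi_j$. The integral is therefore at most
\[
4(K/2)^{n-j-1}\sum_{J'}\int_{J'}\Phi_j\le\frac{8(K/2)^{n-j-1}}{h_j}\int_0^1\min\bigl(b,1/\dist{y}\bigr)\,dy .
\]
The last integral is at most $2(1+\log b)$, which proves the claim. We take $j=k$, use $h_k\asymp L_k$, and sum over the chains.
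\end{proof}

Applying the lemma with $k=|w|$ gives $\|B_n^\ell\|_1\ll_wL_n^\xi$. Cutting $[0,N)$ into $O(1)$ blocks of each level, we deduce that $\|F_N\|_1\ll_wN^\xi$. We need a localized form of this bound. For $R\ge1$, let $\fM(R)\subset\RR/\ZZ$ be the union of the arcs $|\theta-y|\le R/N$, where $y$ runs over the fractions with denominator at most $R$.

\begin{proposition}\label{prop:arcs}
For all $N,R\ge1$, we have $\int_{\fM(R)}|F_N|\ll_wR^{10\xi}$.
\end{proposition}

\begin{proof}
By the global bound, we may assume that $R<N^{1/10}$ and that $N$ is large in terms of $w$. Let $n_0\ge|w|$ be the least level with $L_{n_0}\ge R^2$, and let $n_1$ be the greatest level with $L_{n_1}\le N/R^3$. Then $n_0\le n_1$. Distinct fractions $y$ are at distance at least $R^{-2}$. So the arcs of $\fM(R)$ lie in intervals of length $1/L_{n_0}$ with disjoint interiors, one for each arc.

Let $Z_\ell(\theta)$ be the sum of $\ee(i\theta)$ over the starting points of the $n_1$-blocks with label $\ell$ contained in $[0,N)$. Then
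\[
F_N=\sum_\ell Z_\ell B_{n_1}^\ell+O(N/R^3).
\]
The error term contributes $O(1)$, since $\fM(R)$ has measure at most $2R^3/N$. We bound the main term in three steps.

First, the $n_1$-blocks in $[0,N)$ can be grouped into $O(1)$ blocks of each level $n\ge n_1$ with $L_n\ll N$. Each arc has length at most $2/L_{n_1}$. So Lemma~\ref{lem:L1} gives, for every arc $I$,
\[
\int_I|Z_\ell|\ll R^{3\xi}/L_{n_1}.
\]
Second, cutting an $n_1$-block into $n_0$-blocks gives
\[
|B_{n_1}^\ell|\ll\frac{L_{n_1}}{L_{n_0}}\sum_{\ell'}|B_{n_0}^{\ell'}| .
\]
Third, $B:=B_{n_0}^{\ell'}$ is a trigonometric polynomial of degree at most $4L_{n_0}$. On an interval $J$ of length $1/L_{n_0}$ we have $\sup_J|B|\le L_{n_0}\int_J|B|+\int_J|B'|$. Bernstein's inequality gives $\|B'\|_1\ll L_{n_0}\|B\|_1$. Summing over the arcs, we get
\[
\sum_I\sup_I|B|\ll L_{n_0}\|B\|_1\ll_wL_{n_0}R^{2\xi}.
\]
The product of the three bounds is $O_w(R^{5\xi})$.
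\end{proof}

\subsection{The circle method}

For the primes, let $G_N(\theta):=\frac1N\sum_{i<N}\Lambda(i)\,\ee(-i\theta)$, where $\Lambda$ is the von Mangoldt function. For a polynomial $P$ of degree $k$, we may translate the variable so that $P$ is positive and increasing on $\NN$. We then take $N:=P(M)+1$ and $G_N(\theta):=\frac1M\sum_{j=1}^M\ee(-P(j)\theta)$. In both cases we must show that $\int_0^1F_NG_N$ converges. For the primes, the weight $\Lambda$ is then removed by the prime number theorem.

We use two classical properties of $G_N$. The implied constants may now depend on $P$.
\begin{itemize}
\item[(H1)] There is $\sigma>0$, depending only on $k$, such that $|G_N(\theta)|\ll R^{-\sigma}$ whenever $R\ge1$ and $\theta\notin\fM(R)$.
\item[(H2)] There is an absolutely continuous probability measure $\nu$ on $[0,1]$ such that, for every rational $y$ and real $u$,
\[
G_N(y+u/N)\longrightarrow G(y)\int_0^1\ee(-ut)\,d\nu(t)
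\]
for some number $G(y)$.
\end{itemize}

For polynomials, (H2) follows by splitting $j$ into residue classes, and $\nu$ is the image of Lebesgue measure under $t\mapsto t^k$. Property (H1), with $\sigma=1/C_k$, is Weyl's inequality in the following form \cite[Section~4]{GT}. If $Q$ is a real polynomial of degree $k$ with leading coefficient $z$, and $|\sum_{j\le M}\ee(Q(j))|\ge\zeta M$ with $0<\zeta<1/2$, then $\dist{qz}\le\zeta^{-C_k}M^{-k}$ for some integer $1\le q\le\zeta^{-C_k}$.

For the primes, let $y$ have denominator $q$. Vinogradov's estimate and the Siegel--Walfisz theorem \cite[Chapters~25 and~26]{Dav} give respectively
\begin{gather*}
|G_N(\theta)|\ll\bigl(q^{-1/2}+N^{-1/5}+(q/N)^{1/2}\bigr)\log^4N\qquad\text{if }|\theta-y|\le q^{-2},\\
G_N(y+u/N)=\frac{\boldsymbol\mu(q)}{\phi(q)}\int_0^1\ee(-ut)\,dt+O(\log^{-20}N)\qquad\text{if }q,|u|\le\log^{20}N.
\end{gather*}
Here $\boldsymbol\mu$ and $\phi$ are the functions of M\"obius and Euler. The second estimate gives (H2). For (H1), let $\theta\notin\fM(R)$. By Dirichlet's theorem, $R\le\sqrt N$, and there is $y$ with $R<q\le N/R$ and $|\theta-y|\le q^{-2}$. The first estimate gives $|G_N(\theta)|\ll R^{-1/4}$ if $R\ge\log^{20}N$. For smaller $R$, it only remains to treat $\theta\in\fM(\log^{20}N)$. There $\max(q,|u|)>R$, and the second estimate gives the same bound.

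\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Choose $b_0(k)$ so that $b\ge b_0(k)$ implies $10\xi<\sigma$, for the primes and for all degrees up to $k$. The sets $\fM(2^jR)$ increase to the whole circle. By (H1) and Proposition~\ref{prop:arcs},
\[
\int_{\theta\notin\fM(R)}|F_NG_N|\ll_w\sum_{j\ge0}(2^jR)^{10\xi-\sigma}\ll R^{10\xi-\sigma},
\]
uniformly in $N$.

Now fix $R$ and let $N\to\infty$. For rational $y$, Theorem~\ref{thm:eigen} and summation by parts give $F_N(y+u/N)/N\to A(y)\int_0^1\ee(ut)\,dt$. By (H2) and dominated convergence,
\[
\int_{\fM(R)}F_NG_N\longrightarrow J(R)\sum_yA(y)G(y).
\]
Here $y\in\mathbb Q/\ZZ$ runs over the fractions with denominator at most $R$, and
\[
J(R):=\int_0^1\!\!\int_0^1\frac{\sin 2\pi R(t-t')}{\pi(t-t')}\,dt\,d\nu(t').
\]
All the limit points of $\int_0^1F_NG_N$ thus lie within $O_w(R^{10\xi-\sigma})$ of one number. As $R$ is arbitrary, the sequence converges.

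The inner integral in $J(R)$ is bounded and tends to $1$ for $0<t'<1$, so $J(R)\to1$. If $d=1$, then $A(y)$ vanishes unless $y\in\{0,1/2\}$. The limit along the primes is then $A(0)-A(1/2)$, which is the frequency along the odd positions.
\end{proof}

\section{Larger alphabets}\label{sec:q}

Let $q\ge3$, and let the letters $c_j$ be congruent to $r$ modulo $q$, with $1\le r\le q$. In a smooth sequence, all runs have length congruent to $r$. So we can give the positions phases in $\ZZ/q\ZZ$, increasing by $1$ at each step, in such a way that every run of $c_j$ starts at phase $rj$. There is then a type $t\in\ZZ/q\ZZ$ such that each letter of phase $\eps$ in $\Delta x$ describes a run of $c_{\eps+t}$. Labels, blocks and the subshifts $X_\tau$ are defined as in Section~\ref{sec:recoding}. Lemma~\ref{lem:pattern}(a) still holds, because a run of $c_j$ is always followed by the label $(c_{j+1},r(j+1))$.

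\begin{lemma}\label{lem:window}
There is an integer $R$ such that any $R$ consecutive positions of any smooth sequence carry all $q^2$ labels.
\end{lemma}

\begin{proof}
Call a letter \emph{large} if it is at least $q$. At most one letter is not large. We first show that large letters occur at each phase with bounded gaps, the bound depending only on the alphabet.

A run of $c_j$ covers the phases $rj,\dots,rj+r-1$. Taking $q-1$ consecutive indices $j$ with $c_j$ large, we cover $r(q-1)$ consecutive phases. These are all the phases if $r\ge2$, and all but one if $r=1$. In the latter case, apply this to $\Delta x$. It shows that at least $q-1\ge2$ letters have runs of length at least $q$ in $x$, with bounded gaps. One of these letters is large, and its long runs cover all phases.

Now apply this first step to $\Delta x$. Every letter $c_j$ then has runs of length at least $q$ in $x$ with bounded gaps, and such a run carries all the labels $(c_j,\eps)$.
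\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Fix $\tau$ and a word $w$ that occurs in $X_\tau$, and let $k=|w|$. Let $L$ be the greatest length of a $k$-block. Let $g\ge1$ be the greatest number of occurrences of $w$ that start in a $k$-block. By Lemma~\ref{lem:window}, any $R$ consecutive $k$-blocks of any $x\in X_\tau$ have total length between $L$ and $RL$, and between $g$ and $Rg$ occurrences of $w$ start in them.

So $w$ occurs with bounded gaps in every point of $X_\tau$, which proves minimality. Moreover, every invariant probability measure satisfies
\[
\frac{g}{RL}\le\mu([w])\le\frac{Rg}{L}.
\]
Any two such measures therefore satisfy $\mu\le R^2\mu'$. Distinct ergodic measures are mutually singular, so there is only one.
\end{proof}

\section{Perspectives}

Theorem~\ref{thm:rate} covers every odd alphabet, but Theorem~\ref{thm:primes} does not. It needs $\xi$ to be small, which forces $b$ to be very large, and its threshold grows with the degree of the polynomial. Our proofs of Theorems~\ref{thm:eigen} and~\ref{thm:primes} also use that all blocks of one level have comparable lengths, which fails when $a=1$.

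\begin{problem}
Does every smooth sequence over every odd alphabet have pattern frequencies along the primes and along all integer polynomials?
\end{problem}

In regime (3) we know the smallest and the largest error exponents, and we know the eigenvalues. The rest of the picture is missing.

\begin{problem}
In regime (3), what is the error exponent for a uniformly random sequence of types? Is the continuous part of the spectrum of $(X_\tau,\mu_\tau,S)$ always singular?
\end{problem}

Finally, our method gives nothing for alphabets of mixed parity. There the runs of a letter need not start at a fixed parity, and the recurrence \eqref{eq:L} is lost.

\end{document}
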